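\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Fp}{{\mathbb F}_p}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bA}{{\mathbb A}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\lra}{\longrightarrow}

\begin{document}

\title[The existence problem for arithmetic degrees]{The existence problem for arithmetic degrees in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a global field, let $\Phi$ be a dominant rational self-map of a projective variety over $K$, and let $P$ be a point with well-defined orbit. The first assertion of the Kawaguchi--Silverman conjecture is that $h(\Phi^n(P))^{1/n}$ converges. We show that this is false over every global field of characteristic $p>0$, in every dimension at least $3$. Our maps are polynomial, and birational in dimension at least $4$. The orbits are Zariski dense, and the limit points of the sequence fill the interval $[1,\lambda_1(\Phi)^{1-1/p}]$. Over number fields the problem remains open; there we prove that a positive answer forces the ratio of consecutive terms of every infinite return set to tend to $1$.
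\end{abstract}

\maketitle

\section{Introduction}

The complexity of a dominant rational self-map $\Phi$ of a projective variety $X$ is measured by its dynamical degree $\lambda_1(\Phi)$, which for $X=\bP^N$ is the limit of $\deg(\Phi^n)^{1/n}$. Silverman \cite{Silverman} and Kawaguchi and Silverman \cite{KS} introduced an arithmetic counterpart, in which the degree of an iterate is replaced by the height of a point of an orbit. Degrees are submultiplicative, and this is why the geometric limit exists. No such formal reason is available for heights.

Throughout, a \emph{global field} is a finite extension of $\Q$ or of $\Fp(t)$, and varieties are geometrically integral. We write $h$ for a logarithmic Weil height attached to an ample divisor, and $h^+:=\max\{1,h\}$. An orbit is \emph{well-defined} if it never meets the indeterminacy locus of the map.

\begin{definition}
Let $P$ be a point whose orbit under $\Phi$ is well-defined. Its \emph{lower} and \emph{upper arithmetic degrees} are
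$$\underline{\alpha}_\Phi(P):=\liminf_{n\to\infty}h^+(\Phi^n(P))^{1/n},\qquad \overline{\alpha}_\Phi(P):=\limsup_{n\to\infty}h^+(\Phi^n(P))^{1/n}.$$
We say that the \emph{arithmetic degree of $P$ exists} if they are equal.
\end{definition}

These numbers do not depend on the choice of $h$. The following statement is the first part of the Kawaguchi--Silverman conjecture. It was made over number fields in \cite{Silverman, KS}, and Xie \cite{Xie-p} carried arithmetic degrees and the conjecture over to positive characteristic.

\begin{conjecture}
\label{existence}
Let $X$ be a projective variety over a global field $K$, and let $\Phi$ be a dominant rational self-map of $X$ defined over $K$. Then the arithmetic degree exists for every $P\in X(\overline{K})$ with well-defined orbit.
\end{conjecture}

Over number fields, Conjecture~\ref{existence} was proved for morphisms by Kawaguchi and Silverman \cite{KS-Jordan}. The most general result is due to Matsuzawa \cite{Matsuzawa-generic}, who proved it for every orbit which meets each proper subvariety in a finite set, and deduced it for \'etale endomorphisms of quasi-projective varieties. In every characteristic one has $\overline{\alpha}_\Phi(P)\le\lambda_1(\Phi)$ (see \cite{Matsuzawa-upper, Xie-p}), and Hu and Song \cite{Hu-Song} have recently bounded $h(\Phi^n(P))$ by $\lambda_1(\Phi)^n$ times a polynomial in $n$. A different part of the original conjecture, namely that a given map has only finitely many arithmetic degrees, was disproved by Lesieutre and Satriano \cite{LS}. We know of no earlier orbit, over any global field, for which the limit was shown not to exist.

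In this paper we disprove Conjecture~\ref{existence} over every global field of positive characteristic. We regard a polynomial self-map of $\bA^N$ as a rational self-map of $\bP^N$; the orbit of any point of $\bA^N$ is then well-defined.

\begin{theorem}
\label{main result}
Let $K$ be a global field of characteristic $p>0$, and let $N\ge 3$. There exist a dominant polynomial map $\Phi:\bA^N\lra\bA^N$ defined over $K$, which is birational if $N\ge 4$, and a point $P\in\bA^N(K)$ such that $\rho:=\lambda_1(\Phi)>1$ and
\begin{enumerate}
\item[(a)] the orbit of $P$ is Zariski dense;
\item[(b)] the set of limit points of $h^+(\Phi^n(P))^{1/n}$ is the interval $[1,\rho^{1-1/p}]$; and
\item[(c)] this sequence does not converge along any set of positive upper density.
\end{enumerate}
In particular, $\underline{\alpha}_\Phi(P)<\overline{\alpha}_\Phi(P)<\lambda_1(\Phi)$.
\end{theorem}

For $N=3$ and $K=\Fp(t)$ one may take
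$$\Phi(x,y,z)=\bigl(tx,\ (t+1)y,\ (y-x-1)z^2+t\bigr),\qquad P=(1,1,t).$$
Then $\underline{\alpha}_\Phi(P)=1$, $\overline{\alpha}_\Phi(P)=2^{1-1/p}$ and $\lambda_1(\Phi)=2$. Part (c) shows that the conjecture cannot be repaired by discarding a set of times of density zero. Passing to the running maximum of the heights does not repair it either (see Remark~\ref{running maximum}).

The mechanism behind Theorem~\ref{main result} is available in all characteristics: an orbit which returns to a subvariety infinitely often, with long gaps, gives rise to an orbit without an arithmetic degree.

\begin{theorem}
\label{gaps}
Let $X$ be a projective variety over a global field $K$, let $f$ be a dominant rational self-map of $X$, and let $Y\subseteq X$ be a closed subset, both defined over $K$. Let $x\in X(K)$ have a well-defined orbit. Assume that the set
$$S:=\{n\in\N\colon f^n(x)\in Y\}=\{n_1<n_2<\cdots\}$$
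is infinite and that $\limsup_{i\to\infty}n_{i+1}/n_i>1$. Then there exist a dominant rational self-map $\Phi$ of $X\times\bP^1\times\bP^1$, defined over $K$ and lifting $f$, and a $K$-point above $x$ whose orbit is well-defined and whose arithmetic degree does not exist.
\end{theorem}

We call a set $S$ as above a \emph{return set}. Over number fields, Matsuzawa's theorem shows that Conjecture~\ref{existence} follows from the Dynamical Mordell--Lang Conjecture for rational maps. Theorem~\ref{gaps} gives a partial converse.

\begin{cor}
\label{number fields}
Let $K$ be a number field, and assume that Conjecture~\ref{existence} holds over $K$ in dimension $g+2$. Then every infinite return set of a $K$-point on a projective variety of dimension $g$ satisfies $n_{i+1}/n_i\to 1$. If the map is a product of $g$ nonconstant rational functions acting on $(\bP^1)^g$, then every such set contains an infinite arithmetic progression.
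\end{cor}

The first two coordinates of our map are the classical example of Lech \cite{Lech}: the sequence $(t+1)^n-t^n-1$ vanishes exactly at the powers of $p$. We use it as a coefficient which, at these times, erases the height that the remaining coordinates have accumulated. A coordinate multiplied by a factor which vanishes at a chosen time also appears, for another purpose, in the construction of return sets of subvarieties by Lee and Nam (see \cite{Bell}). To prove that the orbit is Zariski dense we use the density theorem of Bell, Ghioca and Tucker \cite{BGT}, which holds in positive characteristic. The last assertion of Corollary~\ref{number fields} relies on the gap principle of \cite{gap}.

Our results do not decide Conjecture~\ref{existence} over number fields, where return sets satisfying the hypothesis of Theorem~\ref{gaps} are not expected to exist. In positive characteristic the conjecture is elementary for curves, so one dimension remains.

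\begin{question}
Does Conjecture~\ref{existence} hold for surfaces over global fields of positive characteristic?
\end{question}

Our method cannot give a negative answer, since an orbit on a surface which meets a contracted curve twice is finite.

The paper is organized as follows. Section~\ref{lemma section} contains the degree computation on which the examples rest. In Section~\ref{proofs} we determine the heights along our orbits up to a bounded factor, and we prove Theorems~\ref{main result} and \ref{gaps} and Corollary~\ref{number fields}. In Section~\ref{quantitative} we count the points of bounded height in these orbits.

\section{A lemma on degrees}
\label{lemma section}

We write $\one$ for the column vector all of whose entries are $1$. For positive sequences, $a_n\asymp b_n$ means that $a_n/b_n$ and $b_n/a_n$ are both bounded.

\begin{definition}
An $r\times r$ matrix $M=(m_{ij})$ with positive integer entries is \emph{admissible} if its Perron--Frobenius eigenvalue $\rho$ is greater than $1$, and the coordinates of a corresponding positive eigenvector $v$ are linearly independent over $\Q$.
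\end{definition}

Each row of an admissible matrix has sum at least $2$. Also $\det M\ne 0$, because a rational row vector $a$ with $aM=0$ satisfies $av=0$. By the Perron--Frobenius theorem there are constants $c>0$ and $1\le\sigma<\rho$ such that
\begin{equation}
\label{PF}
M^j\one=c\rho^jv+O(\sigma^j)\qquad (j\ge 0).
\end{equation}
In particular, every entry of $M^j\one$ is $\asymp\rho^j$.

\begin{lemma}
\label{matrices}
Admissible matrices exist for every $r\ge 1$. For $r\ge 2$ they can be chosen with determinant $\pm1$.
\end{lemma}

\begin{proof}
For $r=1$ we take $M=(2)$. For $r\ge 2$, let $A$ be the matrix of the linear map
$$(v_1,\dots,v_r)\longmapsto(v_2,\dots,v_r,v_1+v_2).$$
It has determinant $\pm 1$. Its directed graph is strongly connected and has cycles of lengths $r$ and $r-1$, so some power $M$ of $A$ has positive entries. If $\theta>1$ is the positive root of $T^r-T-1$, then $(1,\theta,\dots,\theta^{r-1})$ is a positive eigenvector of $A$ with eigenvalue $\theta$. Its coordinates are linearly independent over $\Q$, since $T^r-T-1$ is irreducible by a theorem of Selmer \cite{Selmer}. Hence $M$ is admissible.
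\end{proof}

\begin{lemma}
\label{lem}
Let $M$ be admissible, and let $(u_n)_{n\ge0}$ be a sequence in $\Fp[t]$ such that $\deg u_n\le n$ whenever $u_n\neq 0$. Define $z_{n,i}\in\Fp[t]$ by
$$z_{0,i}=t,\qquad z_{n+1,i}=u_n\prod_{j=1}^r z_{n,j}^{m_{ij}}+t\qquad(1\le i\le r).$$
For $n\ge 1$, let $\ell=\ell(n)$ be the largest integer in $[0,n]$ such that $u_j\ne 0$ for all $n-\ell\le j<n$. Then the $z_{n,i}$ are nonconstant, and the vector $D_n:=(\deg z_{n,i})_i$ satisfies
\begin{equation}
\label{exact degrees}
D_n=M^\ell\one+\sum_{j=1}^{\ell}\deg(u_{n-j})\,M^{j-1}\one.
\end{equation}
Moreover, the entries of $D_n$ are $O(n\rho^\ell)$, and there is a real number $s_n\ge c\rho^\ell$ such that
\begin{equation}
\label{direction}
D_n=s_nv+O(n^2\sigma^\ell).
\end{equation}
The implied constants depend only on $M$.
\end{lemma}

\begin{proof}
By the maximality of $\ell$, either $n-\ell=0$ or $u_{n-\ell-1}=0$. In both cases $z_{n-\ell,i}=t$ for every $i$, and so $D_{n-\ell}=\one$.

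Let $n-\ell\le k<n$, and suppose that the $z_{k,j}$ are nonconstant. Since $u_k\ne0$ and the rows of $M$ have sum at least $2$, the polynomial $u_k\prod_j z_{k,j}^{m_{ij}}$ has degree at least $2$. Adding $t$ does not change this degree. Therefore the $z_{k+1,i}$ are nonconstant and
$$D_{k+1}=MD_k+\deg(u_k)\one.$$
Formula \eqref{exact degrees} follows by induction on $k$.

Since $0\le\deg u_{n-j}\le n$, summing a geometric series shows that the entries of $D_n$ are $O(n\rho^\ell)$. Finally, we substitute \eqref{PF} into \eqref{exact degrees} and put
$$s_n:=c\Bigl(\rho^\ell+\sum_{j=1}^\ell\deg(u_{n-j})\rho^{j-1}\Bigr)\ge c\rho^\ell.$$
There are at most $n+1$ error terms, each of which is $O(n\sigma^\ell)$. This gives \eqref{direction}.
\end{proof}

\section{Proofs of the main results}
\label{proofs}

A global field of characteristic $p$ is a finite extension of $\Fp(t)$, and the normalization of the height does not affect the assertions of Theorem~\ref{main result}. So we may work over $\Fp(t)$. We normalize $h$ so that the height of a point of $\bA^N$ with coordinates in $\Fp[t]$ is the largest degree of a coordinate.

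Let $r:=N-2$, and let $M$ be an admissible $r\times r$ matrix, with $\rho$, $v$, $c$ and $\sigma$ as in Section~\ref{lemma section}. We write $z^{M_i}:=\prod_j z_j^{m_{ij}}$, and we define
\begin{equation}
\label{the map}
\begin{gathered}
\Phi(x,y,z_1,\dots,z_r):=\bigl(tx,\ (t+1)y,\ uz^{M_1}+t,\ \dots,\ uz^{M_r}+t\bigr),\\
u:=y-x-1,\qquad P:=(1,1,t,\dots,t).
\end{gathered}
\end{equation}
Then
$$\Phi^n(P)=\bigl(t^n,\ (t+1)^n,\ z_{n,1},\dots,z_{n,r}\bigr),$$
where the $z_{n,i}$ are the polynomials of Lemma~\ref{lem} for the sequence
$$u_n=(t+1)^n-t^n-1.$$
For $n\ge2$ we let $q(n)$ be the largest of the numbers $1,p,p^2,\dots$ which is strictly smaller than $n$. Thus $q(n)<n\le p\,q(n)$.

\begin{prop}
\label{heights}
For $n\ge2$ we have $\ell(n)=n-q(n)-1$ and
$$h(\Phi^n(P))\asymp n\,\rho^{\,n-q(n)}.$$
\end{prop}

\begin{proof}
We have $u_0=-1$. If $n=p^km$ with $p\nmid m$, then $u_n=u_m^{p^k}$. Now $u_1=0$, while for $m>1$ the coefficient of $t$ in $u_m$ is $m\ne 0$. So $u_n=0$ if and only if $n$ is a power of $p$, which gives the formula for $\ell=\ell(n)$.

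The height of $\Phi^n(P)$ is the maximum of $n$ and of the entries of $D_n$. By Lemma~\ref{lem} it is $O(n\rho^\ell)$. The matching lower bound is clear when $\ell=0$, and we may disregard the finitely many $n\le p$. So assume that $\ell\ge1$ and $q:=q(n)\ge p$. Then
$$u_{n-\ell}=u_{q+1}=(t^q+1)(t+1)-t^{q+1}-1=t^q+t$$
has degree $q\ge n/p$. All terms in \eqref{exact degrees} are nonnegative, and the one with $j=\ell$ is $qM^{\ell-1}\one$. Its entries are $\asymp n\rho^\ell$, as required.
\end{proof}

Recall that $T\subseteq\N$ has \emph{Banach density zero} if $|T\cap I|/|I|\to0$ uniformly over intervals $I\subset\N$ as $|I|\to\infty$. We use the following case of \cite[Corollary~1.5]{BGT}: for an endomorphism of a quasi-projective variety over any field, if the set of times at which an orbit lies in a given closed subset contains no infinite arithmetic progression, then it has Banach density zero.

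\begin{prop}
\label{dense}
The orbit of $P$ under $\Phi$ is Zariski dense in $\bA^N$.
\end{prop}

\begin{proof}
Suppose that a nonzero polynomial $G$ vanishes on the orbit. The orbit consists of $\Fp(t)$-points, so we may assume that $G$ has coefficients in $\Fp(t)$, and then in $\Fp[t]$. We write
$$G=\sum_{\beta\in E}G_\beta(x,y)z^\beta,$$
where $E\subset\N^r$ is finite and nonempty and each $G_\beta$ is nonzero. Let $g:=\prod_{\beta\in E}G_\beta$, and let
$$T:=\{n\in\N\colon g(t^n,(t+1)^n)=0\}.$$

We claim that $T$ contains no progression $\{an+b\colon n\ge0\}$ with $a\ge1$. Indeed, if $g=\sum g_{ij}x^iy^j$, then
$$g\bigl(t^{an+b},(t+1)^{an+b}\bigr)=\sum_{i,j}g_{ij}t^{bi}(t+1)^{bj}\bigl(t^{ai}(t+1)^{aj}\bigr)^n.$$
The elements $t^{ai}(t+1)^{aj}$ are pairwise distinct, so by the Vandermonde determinant this sum cannot vanish for all $n$. Applying the result quoted above to the map $(x,y)\mapsto(tx,(t+1)y)$, we see that $T$ has Banach density zero.

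Hence for every large $k$ we can choose $n\notin T$ with $\frac32p^k\le n\le 2p^k$. Then $q(n)=p^k$, and $\ell=\ell(n)\ge n/3-1$. Each polynomial $G_\beta(t^n,(t+1)^n)$ is nonzero and has degree $O(n)$. By \eqref{direction}, the term of $G(\Phi^n(P))$ indexed by $\beta$ has degree
$$s_n\,(\beta\cdot v)+O(n^2\sigma^\ell),$$
where the implied constant depends only on $G$ and $M$. The numbers $\beta\cdot v$ for $\beta\in E$ are pairwise distinct because $M$ is admissible. Furthermore $n^2\sigma^\ell/s_n\to0$ as $k\to\infty$, since $s_n\ge c\rho^\ell$, $\sigma<\rho$ and $\ell\ge n/3-1$. So for large $k$ these terms are nonzero polynomials of pairwise distinct degrees. Their sum $G(\Phi^n(P))$ is then nonzero, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main result}]
We take $M$ from Lemma~\ref{matrices}, and $\Phi$ and $P$ as in \eqref{the map}. The map $\Phi$ induces an automorphism of the $(x,y)$-plane. On each fiber with $u\ne0$ it is the monomial map with matrix $M$ followed by an invertible affine map. So $\Phi$ is dominant because $\det M\ne0$, and it is birational when $\det M=\pm1$.

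Let $E_n$ be the vector of total degrees, in the variables $x,y,z_1,\dots,z_r$, of the last $r$ components of $\Phi^n$. Since $u\circ\Phi^n$ has degree $1$, we have $E_0=\one$ and $E_{n+1}=ME_n+\one$. By \eqref{PF} we get $\deg(\Phi^n)\asymp\rho^n$, and so $\lambda_1(\Phi)=\rho$.

Part (a) is Proposition~\ref{dense}. Proposition~\ref{heights} gives
\begin{equation}
\label{profile}
h(\Phi^n(P))^{1/n}=\rho^{\,1-q(n)/n}\,(1+o(1)).
\end{equation}
As $n$ runs through $(p^k,p^{k+1}]$, the ratio $n/q(n)$ runs through $(1,p]$ in steps of $p^{-k}$. Hence the set of limit points of $q(n)/n$ is $[1/p,1]$, which proves (b).

For (c), suppose that the sequence converges along an infinite set $T\subseteq\N$. By \eqref{profile}, the ratio $n/q(n)$ tends to some $\tau\in[1,p]$ along $T$. Given $\varepsilon>0$, all but finitely many $n\in T$ therefore satisfy $|n-\tau q(n)|\le\varepsilon q(n)$. It follows that
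$$|T\cap[1,L]|\le\sum_{p^k<L}(2\varepsilon p^k+1)+O(1)\le4\varepsilon L+O(\log L).$$
Since $\varepsilon$ is arbitrary, $T$ has density zero.
\end{proof}

In Theorem~\ref{gaps} the heights on $X$ may grow exponentially. We therefore add one more coordinate, whose height dominates theirs.

\begin{proof}[Proof of Theorem~\ref{gaps}]
We embed $X$ in $\bP^m$ over $K$, we use the induced height, and we write $x_n:=f^n(x)$.

We first construct a function which detects $Y$ on $K$-points. For each $j\ge1$ the field $K$ has an extension of degree $j$. Its norm form $Q_j$ is a form of degree $j$ in $j$ variables whose only zero in $K^j$ is the origin. We choose forms $G_1,\dots,G_k$ over $K$, of a common degree $e$, which cut out $Y$ in $\bP^m$, and we put
$$u:=\frac{Q_k(G_1,\dots,G_k)^{m+1}}{Q_{m+1}(X_0,\dots,X_m)^{ke}}.$$
This rational function is regular at every $K$-point, and $u_n:=u(x_n)$ vanishes if and only if $n\in S$. The hypothesis implies that $S\ne\N$, so $u$ is not identically zero on $X$.

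The domain of $f$ is covered by finitely many open sets on each of which $f$ is given by a tuple of forms with no common zero. Hence there is an integer $b\ge1$ such that $h^+(x_{n+1})\le b\,h^+(x_n)$ for all $n$. Thus $h(x_n)=O(b^n)$, and also $h(u_n)=O(b^n)$. We let $a:=b+1$, we choose $w_0\in K$ with $h(w_0)>0$, and we define
$$\Phi(\xi,w,z):=\bigl(f(\xi),\ w^a,\ u(\xi)z^{4a}+w\bigr),\qquad P:=(x,w_0,0).$$
The map $\Phi$ is dominant, and the orbit $\Phi^n(P)=(x_n,w_n,z_n)$ is well-defined. As an ample height on $X\times\bP^1\times\bP^1$ we take the sum of the heights of the three components. Let
$$W_n:=h(w_n)=a^nh(w_0).$$

We have $h(\Phi^n(P))\ge W_n$ for every $n$. If $n\in S$, then $z_{n+1}=w_n$, and so $h(\Phi^{n+1}(P))=O(a^n)$. Since $S$ is infinite, $\underline{\alpha}_\Phi(P)=a$.

If $n\notin S$, then $z_n^{4a}=(z_{n+1}-w_n)/u_n$. For large $n$ we have $h(u_n)+\log 2\le W_n$, and the standard height inequalities for sums and products give
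\begin{equation}
\label{one step}
h(z_{n+1})\ge4a\,h(z_n)-2W_n.
\end{equation}
If in addition $h(z_n)\ge W_{n-1}=W_n/a$, then \eqref{one step} yields
$$h(z_{n+1})\ge2a\,h(z_n)\ge W_n.$$
Now let $i$ be large. Starting from $h(z_{n_i+1})=W_{n_i}$, we apply this implication successively for all $n$ with $n_i<n<n_{i+1}$, and we obtain
$$h(z_{n_{i+1}})\ge(2a)^{n_{i+1}-n_i-1}W_{n_i}=2^{n_{i+1}-n_i-1}a^{n_{i+1}-1}h(w_0).$$
By hypothesis there is $\gamma>1$ such that $n_{i+1}\ge\gamma n_i$ for infinitely many $i$. Therefore
$$\overline{\alpha}_\Phi(P)\ge2^{1-1/\gamma}a>a=\underline{\alpha}_\Phi(P),$$
which completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{number fields}]
The first assertion is the contrapositive of Theorem~\ref{gaps}. It implies that $\log n_i=o(i)$, and hence that $|S\cap[1,L]|/\log L\to\infty$ as $L\to\infty$. On the other hand, Benedetto, Ghioca, Kurlberg and Tucker \cite{gap} proved that if a return set for a product of complex rational functions on $(\bP^1)^g$ contains no infinite arithmetic progression, then $|S\cap[1,L]|$ is eventually smaller than any fixed iterated logarithm of $L$. So an infinite return set must contain such a progression.
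\end{proof}

\section{Two quantitative consequences}
\label{quantitative}

One motivation for the arithmetic degree is the counting of points. If it exists and equals $\alpha>1$, then the number of points of height at most $B$ in the orbit is asymptotic to $\log B/\log\alpha$ (see \cite{KS}). For our orbits the count has a different order of growth.

\begin{theorem}
\label{counting}
Let $\Phi$ and $P$ be as in \eqref{the map}. As $B\to\infty$, the number of points of height at most $B$ in the orbit of $P$ is
$$\frac{(\log B)^2}{2\log p\,\log\rho}+O(\log B\,\log\log B).$$
\end{theorem}

\begin{proof}
The points $\Phi^n(P)$ are distinct, because their first coordinates are. We write each $n\ge 2$ uniquely as $n=p^k+j$ with $1\le j\le(p-1)p^k$. By Proposition~\ref{heights},
$$\log h(\Phi^n(P))=k\log p+j\log\rho+O(1).$$
So only the values $k\le\log B/\log p+O(1)$ contribute, and for each of them the number of $j$ with $h(\Phi^n(P))\le B$ is
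$$\min\Bigl\{(p-1)p^k,\ \frac{\log B-k\log p}{\log\rho}\Bigr\}+O(1).$$
The minimum equals its second entry for all but $O(\log\log B)$ values of $k$. Replacing it by the second entry for these values as well changes the total by $O(\log B\,\log\log B)$. Summing the resulting arithmetic progression over $k$ gives the formula.
\end{proof}

\begin{remark}
\label{running maximum}
Let $H_n:=\max_{m\le n}h(\Phi^m(P))$. By Proposition~\ref{heights},
$$\frac{\log H_n}{\log\rho}=\max\Bigl\{n-q(n),\ \Bigl(1-\frac1p\Bigr)q(n)\Bigr\}+O(\log n).$$
After division by $n$, the main term is a continuous function of $n/q(n)$ on $[1,p]$. It has its minimum $(p-1)/(2p-1)$ at $2-1/p$, and its maximum $(p-1)/p$ at both endpoints. Hence the limit points of $H_n^{1/n}$ fill the interval
$$\bigl[\rho^{(p-1)/(2p-1)},\ \rho^{(p-1)/p}\bigr],$$
so even the nondecreasing sequence $H_n$ has no exponential growth rate.
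\end{remark}

\end{document}
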